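\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sC}{\mathsf C}
\newcommand{\oC}{\overline{\mathsf C}{}}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Metastability of the systematic scan]
{Metastability of the systematic scan for mean-field spin systems:
an Eyring--Kramers formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

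\begin{abstract}
We study the Gibbs sampler of a mean-field spin system with several
phases, the sites being updated in a fixed order. We obtain sharp
asymptotics for all slow eigenvalues and, under a mild condition on the
wells, for the total variation distance to equilibrium. The order enters
only through the Floquet exponent of a delay equation at each saddle
point. For the Curie--Weiss model at inverse temperature $\beta>1$, the
systematic scan mixes faster than the random scan by the factor
$\mu/(\beta-1)\in(1,2)$, where $\mu=\beta(1-e^{-\mu})$.
\end{abstract}

\maketitle

\section{Introduction}

The Gibbs sampler has two standard versions. The random scan updates a
uniformly chosen site at each step and is reversible. The systematic
scan, often preferred in practice, sweeps through the sites in a fixed
order and is not reversible. Diaconis \cite{Di} and Levin and Peres
\cite{LP} asked how the two compare on natural spin systems. In general
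either one can win by a power of the number of sites \cite{RR,HDMR}, and
Gaitonde and Mossel \cite{GM} proved that they are always polynomially
related.

Mean-field models are a natural class in which to look for an exact
answer. In the fast mixing regime, Blanca and Rafid \cite{BR} recently
proved cutoff for the systematic scan of the Curie--Weiss--Potts model.
In the slow mixing regime, sharp results for reversible dynamics go back
to Bovier, Eckhoff, Gayrard and Klein \cite{BEGK}. Bianchi, Bovier and
Ioffe \cite{BBI} treated continuously distributed random fields, and Kim
and Lee \cite{KL} determined the mixing time of the Curie--Weiss--Potts
model. For the systematic scan in this regime we know of no estimate
which determines the prefactor of the exponential.

We settle this case for mean-field models with a non-degenerate free
energy, for every scan order. The interaction may be any smooth function
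of a vector-valued magnetization, the single-spin laws may depend on the
site, and the wells and saddle points may have arbitrary heights. We
prove an Eyring--Kramers formula for both scans, and so identify the
ratio of their relaxation times. If all sites are alike, the systematic
scan wins by a factor strictly between $1$ and $2$. For ferromagnets with
several species, every order beats the random scan as long as the
unstable eigenvalue of the mean-field map at each saddle point is below
$3.51\ldots$, and this threshold is sharp.

The main difficulty is that the magnetization is not a Markov chain under
the systematic scan, even approximately. The chain remembers the whole
last sweep, and its linearization at a saddle point is a delay equation.
The test functions must therefore depend on the age of every spin, and
must change with each update.

Several tools are borrowed. A Gaussian profile adapted to the unstable
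mode of a non-reversible drift is used by Landim and Seo
\cite[Section 4]{LS} for random walks in $\bb R^d$, and Lemma \ref{geom}(a)
below is a variant of their Lemma 4.1. The use of such profiles as
quasimodes of non-self-adjoint operators follows \cite{LM,BLM}, and the
labelling of the wells goes back to \cite{HKN}. For Gaussian measures,
the link between the systematic scan and the Gauss--Seidel iteration is
classical \cite{RS}; our delay equation is a continuum form of that
iteration.

\section{Notation and Results}
\label{sec2}

\noindent{\bf The Gibbs measure.} Fix $d\ge1$, $c_0>0$ and a smooth
function $G:\bb R^d\to\bb R$. For each $N$, let $\rho_1,\dots,\rho_N$ be
probability measures on the closed unit ball of $\bb R^d$. They may
depend on $N$, and each consists of finitely many atoms of mass at least
$c_0$. On the product of their supports, let
\[
\nu(x)=\frac1{Z_N}\,e^{NG(m(x))}\prod_{i=1}^N\rho_i(x_i)\,,\qquad
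m(x)=\frac1N\sum_{i=1}^N x_i\,.
\]
Since $|m|\le1$, we may suppose that $G$ has compact support. Set
$\Lambda_N(h)=N^{-1}\sum_i\log\int e^{h\cdot s}\rho_i(ds)$. We assume:
\begin{itemize}
\item[(A1)] $\Lambda_N$ converges pointwise to a function $\Lambda$ whose
Hessian is positive definite everywhere.
\end{itemize}
The derivatives of $\Lambda_N$ of each order are uniformly bounded, so
$\Lambda$ is smooth and all derivatives converge locally uniformly. The
free energy is
\[
F(m)=\sup_{h}\{h\cdot m-\Lambda(h)\}-G(m)\,.
\]
It is smooth on the open set $\nabla\Lambda(\bb R^d)$, where its critical
points are the solutions of $z=\nabla\Lambda(\nabla G(z))$. We assume:
\begin{itemize}
\item[(A2)] All critical points of $F$ are non-degenerate, and $M\ge2$ of
them are local minima.
\end{itemize}
The critical set is compact, hence finite. Denote by $\mc M$ the set of
local minima and by $\mc S$ the set of \emph{saddle points}, that is,
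critical points of index one.

This framework contains the Curie--Weiss model, with or without a bounded
random field, the Curie--Weiss--Potts model, the Hopfield model with
finitely many $\pm1$ patterns, and multi-species models with couplings of
either sign, at all parameters for which (A2) holds.

\smallskip\noindent{\bf The two scans.} Let $P_i$ be the conditional
expectation under $\nu$ given $(x_j)_{j\ne i}$. Resampling $x_i$
transforms a law with density $f$ with respect to $\nu$ into the law with
density $P_if$. One unit of time consists of $N$ updates. Densities thus
evolve by
\[
T=P_N\cdots P_2P_1\quad\text{(systematic scan)}\,,\qquad
T=\Big(\frac1N\sum_{i}P_i\Big)^N\quad\text{(random scan)}\,.
\]
Any other scan order is obtained by relabelling the $\rho_i$, which does
not affect (A1) and (A2).

\smallskip\noindent{\bf The critical points.} Let $z$ be a critical
point. For large $N$, the equation $z_N=\nabla\Lambda_N(\nabla G(z_N))$
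has a unique solution near $z$, and $z_N\to z$. Put $h=\nabla G(z_N)$,
let $\sC_i$ be the covariance matrix of the probability measure
proportional to $e^{h\cdot s}\rho_i(ds)$, and let
\[
\oC=\frac1N\sum_i\sC_i\,,\qquad \sJ=\Hess G(z_N)\,,\qquad
\sH=\oC^{-1}-\sJ\,.
\]
Then $\sH\to\Hess F(z)$. The weight of $z$ is
\[
w_z=\frac{\exp\{N[G(z_N)-h\cdot z_N+\Lambda_N(h)]\}}
{\sqrt{|\det(I-\oC\sJ)|}}=e^{-NF(z)+o(N)}\,.
\]

If $z\in\mc S$, then $\oC\sJ$ has real spectrum, with exactly one
eigenvalue $b_z>1$. Let $\sC(t)$ be the $1$-periodic function equal to
$\sC_i$ on $((i-1)/N,i/N]$, and consider the equation
\begin{equation}\label{delay}
\xi(t)=\int_{t-1}^t\sC(s)\,\sJ\,\xi(s)\,ds\,,\qquad t\in\bb R\,.
\end{equation}
By Lemma \ref{floq}, there is exactly one $\mu>0$ for which \eqref{delay}
has a non-zero solution with $\xi(t+1)=e^\mu\xi(t)$. Define
\[
\mu_z=\mu\quad\text{(systematic scan)}\,,\qquad
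\mu_z=b_z-1\quad\text{(random scan)}\,.
\]

\smallskip\noindent{\bf The reduced chain.} For $z\in\mc S$, let
$\be=\be_z$ be a unit eigenvector of $\Hess F(z)$ for the negative
eigenvalue. Choose $z^\pm\in\mc M$ in the path component of $\{F<F(z)\}$
which contains $z\pm t\be$ for small $t>0$. This is possible by Lemma
\ref{moreau}, and any choice will do. With $w=\sum_{a\in\mc M}w_a$, set
\[
\bar\nu(a)=\frac{w_a}{w}\,,\qquad
\kappa_z=\frac{\mu_z}{2\pi}\,\frac{w_z}{w}\,.
\]
The reduced chain is the discrete-time chain on $\mc M$ which jumps from
$a$ to $a'\neq a$ with probability $\bar\nu(a)^{-1}\sum\kappa_z$, the sum
being over the $z$ with $\{z^+,z^-\}=\{a,a'\}$. These probabilities are
exponentially small. Write its transition matrix as $I-\sL$, and the
scalar product of $L^2(\bar\nu)$ as $(\cdot,\cdot)$. Its Dirichlet form is
\[
\mc E(q,q')=(\sL q,q')=\sum_{z\in\mc S}\kappa_z\,
[q(z^+)-q(z^-)]\,[q'(z^+)-q'(z^-)]\,,
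\]
and $\mc E(q)=\mc E(q,q)$. Let $0=\eta_1\le\dots\le\eta_M$ be the
eigenvalues of $\sL$.

\begin{theorem}\label{t1}
Assume {\rm(A1)} and {\rm(A2)}, and consider either scan. There is $c>0$
such that, for large $N$, the operator $T$ has exactly $M$ eigenvalues of
modulus larger than $1-c$, counted with algebraic multiplicity. They can
be labelled so that
\[
1-\lambda_k=[1+o(1)]\,\eta_k\,,\qquad 1\le k\le M\,.
\]
\end{theorem}

The error term may be complex. Since $\eta_k\to0$, the same asymptotics
hold for $1-|\lambda_k|$.

\smallskip\noindent{\bf Mixing.} List the minima as $a_1,\dots,a_M$ in
order of decreasing weight. For $a\ne a_1$, let $H_a$ be the infimum of
the levels $H$ such that a path in $\{F<H\}$ joins $a$ to an earlier
minimum. The \emph{depth} of $a$ is $H_a-F(a)$. Let $D$ be the largest
depth, and $\mc M_*\subset\mc M\setminus\{a_1\}$ the set of minima of
depth $D$. Consider the condition:
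\begin{itemize}
\item[(A3)] The ratios $w_a/w_{a'}$, for $a,a'\in\mc M_*$, are bounded.
\end{itemize}
It holds if $\mc M_*$ is a single point, or if its points are exchanged
by symmetries. Denote by $\mathrm{tv}(t)$ the total variation distance to
$\nu$ at time $t$, maximized over the initial configuration, and by
$\overline{\mathrm{tv}}(t)$ the same quantity for the reduced chain. Let
$t_{\rm mix}(\epsilon)=\min\{t:\mathrm{tv}(t)\le\epsilon\}$.

\begin{theorem}\label{t2}
Assume {\rm(A1)--(A3)}, and consider either scan. Then
$\eta_2=e^{-ND+o(N)}$, and there is $D_0<D$ such that
\[
\lim_{N\to\infty}\ \sup_{t\ge e^{ND_0}}
\big|\,\mathrm{tv}(t)-\overline{\mathrm{tv}}(t)\,\big|=0\,.
\]
\end{theorem}

\smallskip\noindent{\bf Two wells.} If $M=2$, then (A3) holds and
$\overline{\mathrm{tv}}(t)=\bar\nu(a_1)(1-\eta_2)^t$. Hence, for
$0<\epsilon<1/2$,
\begin{equation}\label{two}
t_{\rm mix}(\epsilon)=[1+o(1)]\,
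\frac{2\pi}{\sum_{z:\,z^+\ne z^-}\mu_zw_z}\,
\frac{w_{a_1}w_{a_2}}{w}\,\log\frac{\bar\nu(a_1)}{\epsilon}\,.
\end{equation}
In the Curie--Weiss model, $\rho_i$ is uniform on $\{-1,1\}$ and
$G(m)=\beta m^2/2$ on $[-1,1]$. Let $\beta>1$, and let $m_\beta>0$ solve
$m=\tanh\beta m$. Then $D=\log\cosh(\beta m_\beta)-\beta m_\beta^2/2$, and
\[
t_{\rm mix}(\epsilon)=[1+o(1)]\,\frac{\pi}{\mu}\,
\sqrt{\frac{\beta-1}{1-\beta(1-m_\beta^2)}}\;e^{ND}\,\log\frac1{2\epsilon}\,.
\]
Here $\mu=\beta-1$ for the random scan. For the systematic scan, by part
(a) of the next result, $\mu$ is the positive root of
$\mu=\beta(1-e^{-\mu})$.

\smallskip\noindent{\bf Comparison of the scans.} Let $\Theta_N$ be the
spectral gap $1-\max_{k\ge2}|\lambda_k|$ of the systematic scan divided
by that of the random scan. Let $\beta_*=3.51\ldots$ be the root larger
than $1$ of $2\log\beta=\beta-1$.

\begin{corollary}\label{comp}
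Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(a)] If $\rho_1=\dots=\rho_N$, or if $d=1$, the exponent of the
systematic scan at $z$ is the positive root of $\mu=b_z(1-e^{-\mu})$, and
$1<\liminf\Theta_N\le\limsup\Theta_N<2$.
\item[(b)] Suppose that $\sJ$ and all $\sC_i$ have non-negative entries
at every saddle point. For every scan order, $\mu_z\ge2\log b_z$. Hence
$\liminf\Theta_N>1$ if $\lim b_z<\beta_*$ for all $z\in\mc S$.
\item[(c)] Consider the Ising model on the complete bipartite graph, one
side being scanned after the other: $N$ is even, $\rho_i$ is uniform on
$\{\pm(1,0)\}$ for $i\le N/2$ and on $\{\pm(0,1)\}$ for $i>N/2$, and
$G(m)=2\beta m_1m_2$ on the unit ball, with $\beta>1$. Then $b_0=\beta$,
$\mu_0=2\log\beta$, and $\Theta_N\to2\log\beta/(\beta-1)$. In particular,
the threshold $\beta_*$ in {\rm(b)} is sharp.
\end{itemize}
\end{corollary}

\begin{remark}
For the Curie--Weiss--Potts model, {\rm(A3)} holds whenever {\rm(A2)}
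does. Indeed, by \cite[Section 1.4]{KL}, the minima are the ordered
states, which are exchanged by symmetries, and possibly the disordered
state. Minima of both kinds belong to $\mc M_*$ only if they have the
same free energy, and then their weights are comparable because
$\Lambda_N=\Lambda$.
\end{remark}

\section{Sweeps, Dirichlet form and free energy}
\label{sec3}

From now on $N$ is large, and $c,C$ are positive constants independent of
$N$. It suffices to prove the theorems along subsequences, so we suppose
that the list $a_1,\dots,a_M$ does not depend on $N$. Then
$F(a_1)\le\dots\le F(a_M)$. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for
the scalar product and the norm of $L^2(\nu)$, and
\[
Q_i=I-P_i\,,\qquad L=\sum_iQ_i\,,\qquad
\mc D(f)=\ip f{Lf}=\sum_i\|Q_if\|^2\,.
\]

\smallskip\noindent{\bf Two spins.} Fix $i\ne j$ and condition on all
other spins. Let $\bar x_i,\bar x_j$ be the conditional means, and
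$\mathsf K=\Hess G(m-(x_i+x_j)/N)$. The density of $(x_i,x_j)$ with
respect to the product of its marginals is
\begin{equation}\label{pair}
1+N^{-1}(x_i-\bar x_i)\cdot\mathsf K(x_j-\bar x_j)+O(N^{-2})\,.
\end{equation}
Indeed, Taylor's formula gives this expression up to a factor
$\alpha(x_i)\alpha'(x_j)$, where we may take $\alpha'$ of mean one.
Integrating out either variable shows first that
$\alpha,\alpha'=1+O(N^{-1})$, and then that
$\alpha,\alpha'=1+O(N^{-2})$. The constants depend only on bounds for the
second and third derivatives of $G$. In particular, under the conditional
law,
\begin{equation}\label{corr}
\|P_jg\|\le CN^{-1}\|g\|\quad\text{for every centered function $g$ of $x_j$.}
\end{equation}

\begin{lemma}\label{sweep}
For both scans, $\mc D(Tf)\le C\,(\|f\|^2-\|Tf\|^2)$.
\end{lemma}

\begin{proof}
For the random scan $T=(I-L/N)^N$, and we use the spectral theorem with
the bound $(1-s/N)^{-2N}\ge1+2s$.

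For the systematic scan, fix $i\ne j$ and a function $g$, and let
$v=Q_jP_ig$. Given the other spins, $P_ig$ is a function of $x_j$. Call
$g_0$ its centered version. Then $v=g_0-P_jg_0$ and $Q_iv=-Q_iP_jg_0$, so
$\|Q_iv\|\le CN^{-1}\|v\|$ by \eqref{corr}. Since
$\|v\|^2=\ip v{Q_jg}-\ip{Q_iv}{Q_ig}$,
\[
\|Q_jP_ig\|\le\|Q_jg\|+CN^{-1}\|Q_ig\|\,.
\]
Put $f_0=f$ and $f_i=P_if_{i-1}$. As $Q_jf_j=0$, iteration gives
$\|Q_jTf\|\le CN^{-1}\sum_i\|Q_if_{i-1}\|$. Therefore
$\mc D(Tf)\le C\sum_i\|Q_if_{i-1}\|^2=C(\|f\|^2-\|Tf\|^2)$.
\end{proof}

\smallskip\noindent{\bf A smooth free energy.} Fix
$\tau>\sup\|\Hess G\|$ and introduce the Moreau envelope
\[
V(y)=\min_m\big\{F(m)+\tfrac\tau2|m-y|^2\big\}\,,\qquad y\in\bb R^d\,.
\]
The function in braces is strictly convex. Its minimizer $\hat y$ is
characterized by
$\hat y=\nabla\Lambda(\nabla G(\hat y)+\tau(y-\hat y))$. By the implicit
function theorem it is smooth in $y$, and
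\begin{equation}\label{dV}
\nabla V(y)=\tau(y-\hat y)\,,\qquad
\Hess V(y)=\tau-\tau^2\,(\Hess F(\hat y)+\tau)^{-1}\,.
\end{equation}

\begin{lemma}\label{moreau}
We have $V\le F$, and $V\to\infty$ at infinity. The functions $V$ and $F$
have the same critical points and the same values there. At these points
their Hessians have the same eigenvectors, with eigenvalues of the same
signs. The inclusion $\{F<H\}\subset\{V<H\}$ induces a bijection between
path components.
\end{lemma}

\begin{proof}
Only the last assertion does not follow from the definition and
\eqref{dV}. The continuous map $y\mapsto\hat y$ sends $\{V<H\}$ into
$\{F<H\}$. If $V(y)<H$, the segment $[y,\hat y]$ lies in $\{V<H\}$, as one
sees by taking $m=\hat y$ in the minimum. If $F(y)<H$, it lies in
$\{F<H\}$, by convexity of $F+\frac\tau2|\cdot-y|^2$.
\end{proof}

We use $V$ for all topological arguments. By the G\"artner--Ellis upper
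bound and the inequality $V\le F$, for every closed set $E$,
\begin{equation}\label{ld}
\nu(m\in E)\le Z_N^{-1}\exp\{-N\inf\nolimits_EV+o(N)\}\,.
\end{equation}

\smallskip\noindent{\bf Local estimates.} Fix a critical point $z$. Let
$\bb P_z$ be the product of the tilted measures which define the $\sC_i$,
and put
\[
\tilde x_i=x_i-\bb E_zx_i\,,\qquad
Y=\sqrt N\,(m-z_N)=N^{-1/2}\sum_i\tilde x_i\,,\qquad \omega_z=w_z/Z_N\,.
\]
Taylor's formula gives
\begin{equation}\label{tilt}
\nu(x)=\omega_z\,|\det(I-\oC\sJ)|^{1/2}\,
\exp\big\{\tfrac12Y\cdot\sJ Y+O(N^{-1/2}|Y|^3)\big\}\,\bb P_z(x)\,.
\end{equation}
A \emph{linear statistic} is a function
$\ell=N^{-1/2}\sum_jv_j\cdot\tilde x_j$ with $v_j\in\bb R^d$. Its
regression vector and its residual variance under $\bb P_z$ are
\[
p=\oC^{-1}\Cov_z(Y,\ell)\,,\qquad \sigma^2=\Var_z(\ell-p\cdot Y)\,.
\]

\begin{lemma}\label{cell}
Fix $R>0$. If $\max_j|v_j|\le R$, $0<\delta\le1$, $y\in\bb Z^d$,
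$|y|\le3\delta\sqrt N$ and $|s|\le R|y|$, then
\begin{multline*}
E_\nu\big[e^{2s\ell+s^2}\,;\,Y\in y+[0,1)^d\big]\\
\le C\omega_z\exp\big\{-\tfrac12y\cdot\sH y+2s\,p\cdot y+(1+2\sigma^2)s^2
+C\delta|y|^2+C|y|\big\}\,,
\end{multline*}
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $k=\oC^{-1}y-2sp$. On the cell, $1\le e^{k\cdot(Y-y)+C|y|}$, and the
exponent in \eqref{tilt} is at most
$\frac12y\cdot\sJ y+C\delta|y|^2+C|y|+C$. Under $\bb P_z$, the variable
$X=k\cdot Y+2s\ell$ is a sum of $N$ independent centered terms bounded by
$C|y|/\sqrt N$. Hence
$\log\bb E_ze^X\le\frac12\Var_zX+C|y|^3/\sqrt N$. It remains to note that
$\Var_zX=y\cdot\oC^{-1}y+4s^2\sigma^2$.
\end{proof}

At a minimum $a$, take $s=0$ and $\delta$ small. The bound is then
summable in $y$, uniformly in $N$. The central limit theorem and
\eqref{tilt} give the first of the following estimates, and \eqref{ld}
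gives the second:
\begin{equation}\label{mass}
\nu(|m-a|\le\delta)=[1+o(1)]\,\omega_a\,,\qquad Z_N=[1+o(1)]\,w\,.
\end{equation}
In particular, $\kappa_z=[1+o(1)]\,\mu_z\omega_z/2\pi$.

\smallskip\noindent{\bf Plan of the proof.} Section \ref{sec4} shows that
$T$ contracts strictly, uniformly in $N$, on a subspace of codimension
$M$. It is then enough to exhibit $M$ almost invariant functions and to
compute their energies. They are built near the saddle points in Section
\ref{sec5}, and globally in Section \ref{sec6}, where Theorem \ref{t1} is
proved. Sections \ref{sec7} and \ref{sec8} contain the proofs of Theorem
\ref{t2} and Corollary \ref{comp}. The necessary linear algebra is in the
appendix.

\section{The fast modes}
\label{sec4}

\begin{proposition}\label{fast}
There is $c>0$ such that, for both scans, $\|Tf\|\le(1-c)\|f\|$ on a
subspace of codimension at most $M$.
\end{proposition}

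We first treat concave interactions by a Bochner inequality, in the
spirit of \cite{BCDP}. We then decompose $\nu$ with an auxiliary Gaussian
variable, as in \cite{BB}. Bounds on higher eigenvalues of mixtures are
also found in \cite{KLV}.

\begin{lemma}\label{concave}
Consider the measure $\nu$ with $G$ replaced by a smooth concave function
$\widetilde G$. Then $\Var f\le2\mc D(f)$ for $N\ge N_0$, where $N_0$
depends only on bounds for the second and third derivatives of
$\widetilde G$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and work conditionally on the other spins. Up to a constant,
$f=f_1(x_i)+f_2(x_j)+f_3$, where $f_1,f_2$ are centered and $f_3$ is
orthogonal to all functions of one spin. Then $Q_if=f_1-P_if_1+f_3$, so
$\|f_1\|\le2\|Q_if\|$ by \eqref{corr}, and similarly for $f_2$. By
\eqref{pair} and \eqref{corr},
\begin{align*}
\ip{Q_if}{Q_jf}&=\|f_3\|^2-\ip{f_1}{f_2}+\ip{P_if_1}{P_jf_2}\\
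&=\|f_3\|^2-N^{-1}E[x_if_1]\cdot\mathsf K\,E[x_jf_2]
+O(N^{-2})\|f_1\|\|f_2\|\,.
\end{align*}
Let $\Gamma_i=P_i[x_iQ_if]$. Then $\|\Gamma_i\|\le\|Q_if\|$, and
\eqref{pair} gives
$\|\Gamma_i-E[x_if_1]\|\le\|f_3\|+CN^{-1}\|f_1\|$. Also
$\mathsf K=\Hess\widetilde G(m)+O(N^{-1})$. We make these replacements,
and absorb in $\|f_3\|^2$ the error
$CN^{-1}\|f_3\|(\|Q_if\|+\|Q_jf\|)$, to get
\[
\ip{Q_if}{Q_jf}\ge-\frac1N\,E\big[\Gamma_i\cdot\Hess\widetilde G(m)\,\Gamma_j\big]
-\frac C{N^2}\big(\|Q_if\|^2+\|Q_jf\|^2\big)\,.
\]
Integrate over the other spins and sum over $i\neq j$. With
$\Gamma=\sum_i\Gamma_i$, concavity gives
\[
\|Lf\|^2\ge\Big(1-\frac CN\Big)\mc D(f)
-\frac1NE\big[\Gamma\cdot\Hess\widetilde G(m)\,\Gamma\big]
\ge\frac12\,\mc D(f)\,.
\]
Thus the non-zero eigenvalues of $L$ are at least $1/2$. The kernel of
$L$ consists of the constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fast}]
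Let $y$ be $m(x)$ plus an independent centered Gaussian vector of
covariance $(\tau N)^{-1}I$, and write its law as
$\hat\nu(dy)=e^{-NV_N(y)}dy$. Given $y$, the law $\nu^y$ of $x$ is the
Gibbs measure of the concave function $G^y=G-\frac\tau2|\cdot-y|^2$.
Lemma \ref{concave} applies uniformly in $y$, and $P_if$ does not depend
on $x_i$. Hence
\begin{equation}\label{condvar}
\int\Var^y(f)\,d\hat\nu\le2\sum_i\int E^y[(f-P_if)^2]\,d\hat\nu=2\mc D(f)\,.
\end{equation}
The same lemma gives $\|\Cov^y(m)\|\le C/N$. The function $g(y)=E^y[f]$
has gradient $\tau N\Cov^y(f,m)$, and therefore
\begin{equation}\label{gradg}
|\nabla g(y)|^2\le CN\Var^y(f)\,.
\end{equation}

Next, $\nabla V_N=\tau(y-E^y[m])$ and $\Hess V_N=\tau-\tau^2N\Cov^y(m)$.
We claim that these converge locally uniformly to $\nabla V$ and
$\Hess V$. Let $y_N\to y$. By the implicit function theorem there are
$\hat y_N\to\hat y$ with
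$\hat y_N=\nabla\Lambda_N(\nabla G^{y_N}(\hat y_N))$. Under the product
measure tilted by $\nabla G^{y_N}(\hat y_N)$, the vector
$\sqrt N(m-\hat y_N)$ is centered, has bounded fourth moments and obeys
the central limit theorem. The density of $\nu^{y_N}$ with respect to
this measure is proportional to
\[
\exp\big\{N[G^{y_N}(m)-G^{y_N}(\hat y_N)
-\nabla G^{y_N}(\hat y_N)\cdot(m-\hat y_N)]\big\}\le1\,.
\]
Hence $E^{y_N}[m]\to\hat y$ and
$N\Cov^{y_N}(m)\to(\Hess F(\hat y)+\tau)^{-1}$. The claim follows from
\eqref{dV}.

Take a smooth partition $\chi^2+\sum_z\chi_z^2=1$, where $\chi_z$ is
supported in a small ball around the critical point $z$, and $\chi$
vanishes near the critical points. Impose on $f$ the $M$ conditions
$\int\chi_ag\,d\hat\nu=0$, $a\in\mc M$. Each of the functions
$u=\chi g$, $u=\chi_zg$ then satisfies
\begin{equation}\label{locP}
\int|\nabla u|^2d\hat\nu\ge cN\int u^2d\hat\nu\,.
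\end{equation}
Indeed, at a minimum this is the Brascamp--Lieb inequality on a ball
where $\Hess V_N\ge c$. At any other critical point, there is a direction
in which $\partial^2V_N\le-c$ on the ball, and an integration by parts
gives
\[
0\le\int(\partial u-Nu\,\partial V_N)^2d\hat\nu
=\int\big\{(\partial u)^2+Nu^2\,\partial^2V_N\big\}\,d\hat\nu\,.
\]
On the support of $\chi$ we have $|\nabla V_N|\ge c$, by the claim and the
bound $|\nabla V_N|\ge\tau(|y|-1)$. Since $\Delta V_N\le d\tau$, we may
use
\[
0\le\int\Big|\nabla u-\frac N2u\nabla V_N\Big|^2d\hat\nu
=\int\Big\{|\nabla u|^2+\Big(\frac N2\Delta V_N
-\frac{N^2}4|\nabla V_N|^2\Big)u^2\Big\}d\hat\nu\,.
\]

Adding the inequalities \eqref{locP} gives
$cN\int g^2d\hat\nu\le\int(|\nabla g|^2+Cg^2)\,d\hat\nu$. By
\eqref{condvar} and \eqref{gradg},
\[
\|f\|^2=\int\{\Var^y(f)+g^2\}\,d\hat\nu\le C\mc D(f)
\]
on a subspace of codimension at most $M$. On the inverse image of this
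subspace by $T$, Lemma \ref{sweep} yields
$\|Tf\|^2\le C(\|f\|^2-\|Tf\|^2)$.
\end{proof}

\section{Test functions near a saddle point}
\label{sec5}

In this section $z\in\mc S$ is fixed, $\sH_\infty=\Hess F(z)$ and
$\mc B(r)=\{x:|m(x)-z|\le r\}$. We write $\Phi$ and $\varphi$ for the
standard Gaussian distribution function and density.

\subsection{Gaussian estimates}
Call a family of linear statistics \emph{admissible} if their
coefficients $v_j$ are bounded and, uniformly over the family,
\begin{equation}\label{adm}
\sigma^2+p\cdot\sH^{-1}p=-1+o(1)\,,\qquad \be\cdot p\ge-o(1)\,.
\end{equation}

\begin{lemma}\label{geom}
Suppose that $\sigma^2+p\cdot\sH_\infty^{-1}p=-1$ and $\be\cdot p\ge0$.
\begin{itemize}
\item[(a)] The matrix $\sH_\infty+2(1+2\sigma^2)^{-1}pp^\top$ is positive
definite, with determinant $|\det\sH_\infty|/(1+2\sigma^2)$.
\item[(b)] If $y\neq0$ and $\be\cdot y\le0\le p\cdot y$, then
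$y\cdot\sH_\infty y>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula for rank-one perturbations gives the determinant, which is
positive. At least $d-1$ eigenvalues are positive, so all are. For (b),
some convex combination $p'$ of $\be$ and $p$ is orthogonal to $y$. Since
$\be\cdot\sH_\infty^{-1}p\le0$, we have $p'\cdot\sH_\infty^{-1}p'<0$. The
form $\sH_\infty$, which has index one, is thus negative on
$\sH_\infty^{-1}p'$. It is therefore positive on the
$\sH_\infty$-orthogonal complement of this vector, which contains $y$.
\end{proof}

\begin{lemma}\label{gauss}
Consider an admissible family and let $\delta$ be small enough. Uniformly
over the family and over $r\in[\delta/2,2\delta]$,
\begin{gather}
E_\nu\big[(1+|Y|^2+\ell^2)^2\,e^{-\ell^2};\mc B(r)\big]\le C\omega_z\,,
\qquad
E_\nu\big[e^{-\ell^2};\mc B(r)\big]=[1+o(1)]\,\omega_z\,,\label{g1}\\
E_\nu\big[\big(\Phi(\ell)-\mathbf 1\{\be\cdot(m-z)>0\}\big)^2;
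\ \delta/2\le|m-z|\le2\delta\big]\le e^{-cN}\omega_z\,.\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
The limit points of $(p,\sigma)$ form a compact set on which Lemma
\ref{geom} applies, so its inequalities hold uniformly. For every real
$s$,
\[
(1+\ell^4)\,e^{-\ell^2}=(1+\ell^4)\,e^{-(\ell+s)^2}e^{2s\ell+s^2}
\le C(1+s^4)\,e^{2s\ell+s^2}\,.
\]
Apply Lemma \ref{cell} with $s=-p\cdot y/(1+2\sigma^2)$. The main part of
the exponent is $-\frac12y\cdot\sH y-(p\cdot y)^2/(1+2\sigma^2)$. By Lemma
\ref{geom}(a), for small $\delta$ the cell of $y$ contributes at most
$C\omega_ze^{-c|y|^2}$. This proves the first bound.

It also allows us to compute the second expectation from \eqref{tilt} and
the central limit theorem, along subsequences where $(p,\sigma)$
converges. In the limit, $Y$ is Gaussian and $\ell-p\cdot Y$ is an
independent Gaussian variable of variance $\sigma^2$. The expectation
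divided by $\omega_z$ tends to
\[
|\det\sH_\infty|^{1/2}(1+2\sigma^2)^{-1/2}
\det\Big(\sH_\infty+\frac{2pp^\top}{1+2\sigma^2}\Big)^{-1/2}=1\,.
\]

For \eqref{g2}, consider a cell which meets the part of the shell where
$\be\cdot(m-z)\le0$. Then $|y|\ge\delta\sqrt N/4$ and
$\be\cdot y\le o(|y|)$. Use $\Phi(\ell)^2\le e^{2s\ell+s^2}$, valid for
$s\ge0$, with $s=\max\{0,-p\cdot y\}/(1+2\sigma^2)$. By both parts of
Lemma \ref{geom} and compactness, the exponent in Lemma \ref{cell} is at
most $-c|y|^2$. The other part of the shell is symmetric.
\end{proof}

\subsection{The delay equation}
For a solution $\xi$ of \eqref{delay}, put
\[
\psi=\sJ\xi\,,\qquad
S(t)=\xi(t)\cdot\sJ\xi(t)-\int_{t-1}^t\psi\cdot\sC\psi\,ds\,.
\]
Since $\xi'(t)=\sC(t)[\psi(t)-\psi(t-1)]$ almost everywhere,
\begin{equation}\label{dS}
S'(t)=[\psi(t)-\psi(t-1)]\cdot\sC(t)[\psi(t)-\psi(t-1)]\ge0\,.
\end{equation}
Moreover,
\begin{equation}\label{SH}
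-S(t)=\xi(t)\cdot\sH\xi(t)+
\Big\{\int_{t-1}^t\psi\cdot\sC\psi\,ds-\xi(t)\cdot\oC^{-1}\xi(t)\Big\}\,.
\end{equation}
The term in braces is the minimum over $k\in\bb R^d$ of
$\int_{t-1}^t(\psi-k)\cdot\sC(\psi-k)\,ds$, so it is non-negative.

\begin{lemma}\label{floq}
There is exactly one $\mu>0$ for which \eqref{delay} has a non-zero
solution with $\xi(t+1)=e^\mu\xi(t)$, and $c\le\mu\le C$. This solution
can be normalized so that $|\xi|\le C$, $c\le S\le C$ and
$\be\cdot\xi>0$ on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $\theta=1-e^{-\mu}$. For functions with $\xi(t+1)=e^\mu\xi(t)$,
equation \eqref{delay} is equivalent to
\begin{equation}\label{ode}
\xi'=\theta\,\sC(t)\,\sJ\,\xi\,.
\end{equation}
Let $\mathsf M(\theta)=e^{\theta\sC_N\sJ/N}\cdots e^{\theta\sC_1\sJ/N}$.
We look for $\theta\in(0,1)$ such that
\begin{equation}\label{mono}
\det\big[I-(1-\theta)\mathsf M(\theta)\big]=0\,.
\end{equation}
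Uniformly in $N$, the determinant is
$\theta^d[\det(I-\oC\sJ)+O(\theta)]$ near $0$ and $1+O(1-\theta)$ near
$1$. As $\det(I-\oC\sJ)\le-c$, a root exists, and all roots lie in a
fixed compact subset of $(0,1)$.

Suppose that there are solutions with two different positive exponents,
and let $\xi$ be a non-trivial linear combination of them. It tends to
$0$ at $-\infty$ and is not identically zero on $(-\infty,0]$, so $\xi'$
is not zero there either. By \eqref{dS}, $S(0)>0$, and by \eqref{SH},
$\xi(0)\cdot\sH\xi(0)<0$. Thus $\sH$ is negative definite on a plane,
which is impossible.

Take $|\xi(0)|=1$. By \eqref{ode}, $c\le|\xi|\le C$ on $[-2,1]$. By
\eqref{dS},
\[
S(t)\ge\theta^2\int_{t-1}^t\psi\cdot\sC\psi\,ds
\ge\theta^2\,\xi(t)\cdot\oC^{-1}\xi(t)\ge c
\]
on $[-1,1]$. By \eqref{SH}, $\xi\cdot\sH_\infty\xi<0$ on this interval.
Hence $\be\cdot\xi$ does not vanish, and we choose its sign.
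\end{proof}

\subsection{The systematic scan}
Let $t_i=i/N$. For $0\le i\le N$, define
\[
\ell_i=\frac1{\sqrt{NS(t_i)}}\sum_{j=1}^N
\big[\psi(t_i)-\psi(t_j-\mathbf 1\{j>i\})\big]\cdot\tilde x_j\,.
\]
At time $t_i$, the site $j$ was last updated at time
$t_j-\mathbf 1\{j>i\}$. Note that $\ell_N=\ell_0$, and that $\ell_i$ does
not depend on $x_i$ for $i\ge1$.

Since $\psi$ is Lipschitz, sums may be replaced by integrals. Up to
$O(N^{-1})$, the regression vector of $\ell_i$ is
\[
S(t_i)^{-1/2}\,\oC^{-1}\big[\oC\psi(t_i)-\xi(t_i)\big]
=-S(t_i)^{-1/2}\,\sH\xi(t_i)\,,
\]
and its residual variance is the term in braces in \eqref{SH} divided by
$S(t_i)$. By \eqref{SH} and Lemma \ref{floq}, the family $(\ell_i)$ is
admissible.

\begin{proposition}\label{local}
Let $\mc B=\mc B(\delta)$. Uniformly in $1\le i\le N$,
\begin{gather*}
E_\nu\big[(\Phi(\ell_i)-P_i\Phi(\ell_{i-1}))^2;\mc B\big]\le CN^{-3}\kappa_z\,,\\
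E_\nu\big[(\Phi(\ell_i)-\Phi(\ell_{i-1}))^2;\mc B\big]\le CN^{-1}\kappa_z\,.
\end{gather*}
Moreover,
\[
\frac12\sum_{i=1}^NE_\nu\big[(\Phi(\ell_i)-\Phi(\ell_{i-1}))^2;\mc B\big]
=[1+o(1)]\,\kappa_z\,.
\]
\end{proposition}

\begin{proof}
Put $\alpha_i=\theta\,\psi(t_i)/\sqrt{S(t_i)}$,
$s_i=\alpha_i\cdot\sC_i\alpha_i$ and $\Pi_i=1+|Y|^2+\ell_i^2$. By
\eqref{ode} and \eqref{dS},
\[
\psi(t_i)-\psi(t_{i-1})=\frac\theta N\,\sJ\sC_i\psi(t_i)+O(N^{-2})\,,\qquad
\log\frac{S(t_i)}{S(t_{i-1})}=\frac{s_i}N+O(N^{-2})\,.
\]
In particular, $N^{-1}\sum_is_i=2\mu+O(N^{-1})$. By definition,
\[
\sqrt{S(t_{i-1})}\,\ell_{i-1}=\sqrt{S(t_i)}\,\ell_i
+\frac{\theta\,\psi(t_i)\cdot\tilde x_i}{\sqrt N}
-[\psi(t_i)-\psi(t_{i-1})]\cdot Y\,.
\]
As $|Y|+|\ell_i|\le C\sqrt N$, the increment $\zeta=\ell_{i-1}-\ell_i$
satisfies
\[
\zeta=\frac{\alpha_i\cdot\tilde x_i}{\sqrt N}
-\frac{\alpha_i\cdot\sC_i\sJ Y}N+\frac{s_i\ell_i}{2N}+O(N^{-3/2})\,,
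\qquad |\zeta|\le\frac C{\sqrt N}\,.
\]
Up to a factor $1+O(N^{-1})$, the conditional law of $x_i$ is $\rho_i$
tilted by the field $\nabla G(m-x_i/N)$. Hence
\begin{equation}\label{cond}
P_i\tilde x_i=\frac{\sC_i\sJ Y}{\sqrt N}+O\Big(\frac{1+|Y|^2}N\Big)\,,\qquad
P_i[\tilde x_i\tilde x_i^\top]=\sC_i+O\Big(\frac{1+|Y|}{\sqrt N}\Big)\,.
\end{equation}
It follows that
\[
P_i\zeta=\frac{s_i\ell_i}{2N}+O(N^{-3/2}\Pi_i)\,,\qquad
P_i[\zeta^2]=\frac{s_i}N+O(N^{-3/2}\Pi_i)\,.
\]
Since $|\ell_i\zeta|\le C$, we have $\varphi\le C\varphi(\ell_i)$ between
$\ell_i$ and $\ell_{i-1}$. Expand $\Phi$ around $\ell_i$, which does not
depend on $x_i$, and use $\Phi''(u)=-u\varphi(u)$. The terms of first and
second order cancel:
\begin{align*}
P_i\Phi(\ell_{i-1})-\Phi(\ell_i)
&=\varphi(\ell_i)\big\{P_i\zeta-\tfrac12\ell_iP_i[\zeta^2]
+O(N^{-3/2}\Pi_i)\big\}\\
&=O(N^{-3/2}\Pi_i)\,\varphi(\ell_i)\,.
\end{align*}
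Also $|\Phi(\ell_{i-1})-\Phi(\ell_i)|\le CN^{-1/2}\varphi(\ell_i)$. The
first two assertions now follow from \eqref{g1}. Finally,
\[
P_i\big[(\Phi(\ell_{i-1})-\Phi(\ell_i))^2\big]
=\frac{e^{-\ell_i^2}}{2\pi}\Big\{\frac{s_i}N+O(N^{-3/2}\Pi_i)\Big\}\,.
\]
The set $\mc B$ lies between the two sets
$\{|m-x_i/N-z|\le\delta\pm1/N\}$, which do not depend on $x_i$ and lie
between $\mc B(\delta/2)$ and $\mc B(2\delta)$. By \eqref{g1}, the sum of
the $N$ expectations is $[1+o(1)]\,2\mu\,\omega_z/2\pi$.
\end{proof}

\subsection{The random scan}
Take $\ell=p\cdot Y$, where $\sJ\oC p=b_zp$, $p\cdot\oC p=b_z-1$ and
$\be\cdot p\ge0$. Then $\sigma=0$, and $p\cdot\sH^{-1}p=-1$ because
$\sH^{-1}=\oC(I-\sJ\oC)^{-1}$. Thus $\ell$ is admissible.

Let $R=N^{-1}\sum_i(p\cdot\tilde x_i)^2-(b_z-1)$ and
$\Pi=1+|Y|^2$. Consider the change in $\ell$ when $x_i$ is resampled. By
\eqref{cond}, the sums over $i$ of its first and second moments are
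$(b_z-1)\ell$ and $2(b_z-1)+R$, up to $O(N^{-1/2}\Pi)$. Taylor's formula
gives
\begin{gather*}
|L\Phi(\ell)|\le C\big(|R|+N^{-1/2}\Pi\big)\varphi(\ell)\,,\\
\sum_i[Q_i\Phi(\ell)]^2=\big\{b_z-1+R+O(N^{-1/2}\Pi)\big\}\varphi(\ell)^2\,.
\end{gather*}
The variable $R$ is bounded and tends to $0$ in $\bb P_z$-probability.
Use \eqref{tilt} on $\{|Y|\le K\}$ and \eqref{g1} on the complement, and
let $K\to\infty$. We obtain
\begin{equation}\label{localR}
E_\nu\big[(L\Phi(\ell))^2;\mc B\big]=o(\kappa_z)\,,\qquad
\sum_iE_\nu\big[(Q_i\Phi(\ell))^2;\mc B\big]=[1+o(1)]\,\kappa_z\,.
\end{equation}
For the random scan we set $\ell_i=\ell$ for all $i$.

\section{Proof of Theorem \ref{t1}}
\label{sec6}

We now write $\ell_i^z$ and $\mc B_z$ to indicate the saddle point.

\subsection{The wells}
For $a\ne a_1$, let $W_a$ be the component of $\{V<H_a\}$ which contains
$a$, and let $W_{a_1}=\bb R^d$. Any two of these sets are nested or
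disjoint, and $a$ is the first minimum of the list in $W_a$. By
triangularity, every $q:\mc M\to\bb R$ has a unique expansion
\begin{equation}\label{coef}
q=\sum_a\gamma_a\mathbf 1_{W_a}\,,\qquad\text{and}\qquad
c\,(q,q)\le\sum_a\gamma_a^2\,\bar\nu(a)\le C\,(q,q)\,.
\end{equation}
Indeed, $\bar\nu(W_a)\le M\bar\nu(a)$, and $\gamma_a$ is a fixed linear
combination of the values of $q$ at $a$ and at earlier minima.

For $z\in\mc S$, put
$\mathfrak s_a(z)=\mathbf 1_{W_a}(z^+)-\mathbf 1_{W_a}(z^-)$ if $a\neq a_1$
and $F(z)=H_a$, and $\mathfrak s_a(z)=0$ otherwise. Let
$\Delta_z=\sum_a\mathfrak s_a(z)\gamma_a$. Primes will refer to a second
function $q'$.

\begin{lemma}\label{levels}
Uniformly in $q$ and $q'$, and for $a\neq a_1$,
\begin{gather}
\gamma_a^2\,Z_N^{-1}e^{-NH_a}\le e^{o(N)}\mc E(q)\,,\label{l1}\\
\sum_z\kappa_z\Delta_z\Delta_z'=\mc E(q,q')+o(1)\sqrt{\mc E(q)\mc E(q')}\,.
\label{l2}
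\end{gather}
\end{lemma}

\begin{proof}
Fix a level $H$. We claim that the vectors $\mathfrak s_a$ with $H_a=H$
are linearly independent. If $\sum_{H_a=H}\gamma_a\mathfrak s_a=0$, the
function $\sum_{H_a=H}\gamma_a\mathbf 1_{W_a}$ is constant on each
component of $\{V<H\}$, and takes the same value on the two sides of each
saddle point of height $H$. By Morse theory, two components which merge
just above the level $H$ are linked by a chain of such saddle points. The
function is thus constant on each group of merging components. It
vanishes at the first minimum of the group, which belongs to no $W_a$
with $H_a=H$. This proves the claim.

The claim gives \eqref{l1} with $\sum_z\kappa_z\Delta_z^2$ in place of
$\mc E(q)$. If $F(z)<H_a$, then $z^+$ and $z^-$ lie in the same component
of $\{V<H_a\}$. So $q(z^+)-q(z^-)-\Delta_z$ involves only the $\gamma_a$
with $H_a<F(z)$. Hence
\[
\sum_z\kappa_z\,[q(z^+)-q(z^-)-\Delta_z]^2\le e^{-cN}\sum_z\kappa_z\Delta_z^2\,,
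\]
and both assertions follow.
\end{proof}

\subsection{The global test functions}
Fix $a\ne a_1$ and let $\mc S_a=\{z:\mathfrak s_a(z)\ne0\}$. Let $K_1$ be
the closure of $W_a$, and $K_2$ the closure of $\{V\le H_a\}\setminus K_1$.
Then $K_1\cap K_2=\mc S_a$. Indeed, a point of $\partial W_a$ which is
regular, or critical of index at least two, has a neighborhood in which
$\{V<H_a\}$ is connected and dense in $\{V\le H_a\}$. Near a saddle point
$z$ of height $H_a$, the set $\{V\le H_a\}\setminus\{z\}$ has two
branches, one on each side of the hyperplane $z+\be_z^\perp$.

Fix a small $r>0$ and define a set $A$ as follows. In the ball of radius
$r$ around $z\in\mc S_a$, it is the half-space
$\{y:\mathfrak s_a(z)\,\be_z\cdot(y-z)>0\}$. Outside these balls, it
consists of the points closer to $K_1$ than to $K_2$. Then
$K_1\setminus\mc S_a$ lies in the interior of $A$, and
$K_2\setminus\mc S_a$ in the interior of its complement. Therefore
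\begin{equation}\label{setA}
A\cap\{V<H_a\}=W_a\,,\qquad V>H_a\ \text{ on }\ \partial A\setminus\mc S_a\,.
\end{equation}
Choose $\delta<r/2$ small enough for the estimates of the previous
sections, and such that the balls of radius $2\delta$ around the critical
points are disjoint. For $0\le i\le N$, let
\[
u^a_i=\begin{cases}
\Phi(\mathfrak s_a(z)\,\ell^z_i)&\text{on }\mc B_z\,,\ z\in\mc S_a\,,\\
\mathbf 1_A(m)&\text{elsewhere.}
\end{cases}
\]
Let $u_i^{a_1}=1$. For $q$ as in \eqref{coef}, set
$u_i=\sum_a\gamma_au^a_i$ and $Uq=u_0=u_N$.

\begin{lemma}\label{cut}
Let $\tilde u$ be equal to $P_i\Phi(\mathfrak s_a(z)\ell_j^z)$ on
$\mc B_z$, $z\in\mc S_a$, and to $\mathbf 1_A(m)$ elsewhere. Uniformly in
$i$ and $j$, $\|P_iu^a_j-\tilde u\|^2\le Z_N^{-1}e^{-N(H_a+c)}$.
\end{lemma}

\begin{proof}
An update moves $m$ by at most $2/N$. Remove from $\partial A$ the open
balls of radius $\delta/2$ around $\mc S_a$, and let $E$ be the closed
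$2/N$-neighborhood of what remains. By \eqref{setA} and \eqref{ld}, the
event $m\in E$ may be discarded. Suppose that $m\notin E$. The two
functions agree unless $m$ is within $2/N$ of a sphere
$|\cdot-z|=\delta$, $z\in\mc S_a$. In that case an update does not change
$\mathbf 1_A(m)$, and both functions differ from $\mathbf 1_A(m)$ by at
most
\[
P_i\Big[\big|\Phi(\ell_j^z)-\mathbf 1\{\be_z\cdot(m-z)>0\}\big|\,
\mathbf 1\{\delta/2\le|m-z|\le2\delta\}\Big]\,.
\]
We conclude by \eqref{g2}.
\end{proof}

\begin{proposition}\label{quasi}
For both scans, uniformly in $q$ and $q'$,
\begin{align}
\ip{Uq}{Uq'}&=(q,q')+o(1)\sqrt{(q,q)(q',q')}\,,\label{H1}\\
\ip{Uq'}{(I-T)Uq}&=\mc E(q,q')+o(1)\sqrt{\mc E(q)\mc E(q')}\,,\label{H2}\\
\|(I-T)Uq\|&=o(1)\sqrt{\mc E(q)}\,.\label{H3}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{setA}, if $\delta$ is small, $u_0^a$ and $\mathbf 1_{W_a}(m)$
differ only where $V(m)\ge F(a)+c$. By \eqref{ld} and \eqref{mass},
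\begin{equation}\label{ind}
\|u_0^a-\mathbf 1_{W_a}(m)\|^2=o(\bar\nu(a))\,,\qquad
\nu(m\in W_a)=[1+o(1)]\,\bar\nu(W_a)\,.
\end{equation}
The wells are nested or disjoint, so \eqref{H1} follows from
\eqref{coef}.

Call a function \emph{negligible} if its squared norm is at most
$e^{-cN}\mc E(q)$. By \eqref{l1}, the errors in Lemma \ref{cut},
multiplied by $\gamma_a$, are negligible.

Consider first the random scan. Up to a negligible function,
$Q_iu_0=\sum_z\Delta_z\mathbf 1_{\mc B_z}Q_i\Phi(\ell^z)$. By
\eqref{localR} and \eqref{l2}, the estimates \eqref{H2} and \eqref{H3}
hold with $L$ in place of $I-T$. This suffices, since $T$ is a function of
$L$ with $0\le I-T\le L$ and $L-(I-T)\le L^2/2$.

Consider now the systematic scan, and let $r_i=u_i-P_iu_{i-1}$. By Lemma
\ref{cut}, the functions
\[
Q_iu_i\qquad\text{and}\qquad
r_i-\sum_z\Delta_z\mathbf 1_{\mc B_z}
\big[\Phi(\ell_i^z)-P_i\Phi(\ell^z_{i-1})\big]
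\]
are negligible. Also,
$u_i-\sum_z\Delta_z\mathbf 1_{\mc B_z}\Phi(\ell_i^z)$ does not depend on
$i$. Proposition \ref{local} and \eqref{l2} give
\begin{equation}\label{ri}
\|r_i\|^2\le CN^{-3}\mc E(q)\,,\qquad
\|u_i-u_{i-1}\|^2\le CN^{-1}\mc E(q)\,.
\end{equation}
Let $T_i=P_N\cdots P_{i+1}$, with $T_N=I$. Since $u_N=u_0$, we have
$(I-T)u_0=\sum_iT_ir_i$, and \eqref{H3} follows.

We claim that
\begin{equation}\label{back}
\|T_i^*u_0-u_i\|^2\le C\mc E(q)\,.
\end{equation}
Let $g_j=P_j\cdots P_{i+1}u_i$ for $j\geq i$. By \eqref{ri},
$\|g_j-u_j\|^2\le C\mc E(q)/N$, and so
$\|g_j-g_{j-1}\|^2\le C\mc E(q)/N$. Since $0\le T_i^*T_i\le I$,
\[
\|T_i^*T_iu_i-u_i\|^2\le\|u_i\|^2-\|T_iu_i\|^2
=\sum_{j>i}\|g_j-g_{j-1}\|^2\le C\mc E(q)\,.
\]
As $T_iu_i=g_N$ and $u_N=u_0$, this proves the claim.

By \eqref{ri}, and by \eqref{back} applied to $q'$,
\[
\ip{u_0'}{(I-T)u_0}=\sum_i\ip{T_i^*u_0'}{r_i}
=\sum_i\ip{u_i'}{r_i}+O(N^{-1/2})\sqrt{\mc E(q)\mc E(q')}\,.
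\]
Next,
$\ip{u_i'}{r_i}=\ip{u_i'}{u_i-u_{i-1}}+\ip{Q_iu_i'}{Q_iu_{i-1}}$. The last
term is $O(e^{-cN})\sqrt{\mc E(q)\mc E(q')}$, because
$Q_iu_{i-1}=r_i+u_{i-1}-u_i$. Finally, since $\ell_N^z=\ell_0^z$, for
every configuration
\[
\sum_iu_i'\,(u_i-u_{i-1})=\frac12\sum_z\Delta_z\Delta_z'\,
\mathbf 1_{\mc B_z}\sum_i\big[\Phi(\ell_i^z)-\Phi(\ell_{i-1}^z)\big]^2\,.
\]
Proposition \ref{local} and \eqref{l2} now give \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The norm of $\sL$ tends to $0$. By Propositions \ref{fast} and
\ref{quasi}, Lemma \ref{app} applies with $\varepsilon=o(1)$. Its parts
(a) and (b) give the theorem.
\end{proof}

\section{Proof of Theorem \ref{t2}}
\label{sec7}

Let $D'$ be the largest depth smaller than $D$, with $D'=0$ if there is
none. Put $D_0=(D+D')/2$, $t_0=\lceil e^{ND_0}\rceil$ and
$n=|\mc M_*|+1$. By \eqref{coef}, \eqref{l1} and the min-max principle,
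\begin{equation}\label{etas}
\eta_2\ge e^{-ND+o(N)}\,,\qquad
\eta_k\ge e^{-ND'+o(N)}\quad\text{for }k>n\,.
\end{equation}
For $a\in\mc M_*$, only saddle points of height at least $H_a$ contribute
to $\mc E(\mathbf 1_{W_a})$. Hence
\begin{equation}\label{slow}
\mc E(\mathbf 1_{W_a})\le e^{-ND+o(N)}\,\bar\nu(W_a)\,.
\end{equation}
Since $a_1\notin W_a$ and $\bar\nu(a_1)\ge1/M$, it follows that
$\eta_2=e^{-ND+o(N)}$.

\smallskip\noindent\emph{Step 1. Transitions between the deepest wells.}
If $a\ne a_1$, any other minimum in $W_a$ has a smaller depth than $a$.
The sets $W_a$, $a\in\mc M_*$, are therefore disjoint. Let $W_0$ be the
complement of their union. It contains $a_1$, and it also satisfies
\eqref{slow}. In this section $a,a'$ range over $\mc M_*\cup\{0\}$. Let
$f_a$ be the density of $\nu(\,\cdot\mid m\in W_a)$, let
\[
p_t(a,a')=\ip{T^tf_a}{\mathbf 1_{W_{a'}}(m)}\,,
\]
and define $\bar p_t(a,a')$ in the same way for the reduced chain. By
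\eqref{ind} and Lemma \ref{app}(c), the two differ by
$o(1)\{\bar\nu(W_{a'})/\bar\nu(W_a)\}^{1/2}$. By (A3), this is $o(1)$ if
$a'\ne0$. The rows sum to one, so for all $a,a'$,
\begin{equation}\label{pt}
\sup_t|p_t(a,a')-\bar p_t(a,a')|=o(1)\,.
\end{equation}

By \eqref{slow}, $\bar p_{t_0}(a,a)=1-o(1)$. Thus
$\ip{T^{t_0}f_a}{f_a}=[1-o(1)]\|f_a\|^2$, and since $T$ is a contraction,
$\|T^{t_0}f_a-f_a\|=o(\|f_a\|)$. By the Cauchy--Schwarz inequality, the
$L^1$ norm of this difference on $\{m\in W_a\}$ is $o(1)$. Both functions
are probability densities and $f_a$ is supported in this set. Hence
\begin{equation}\label{stay}
\|T^{t_0}f_a-f_a\|_{L^1}=o(1)\,.
\end{equation}

\smallskip\noindent\emph{Step 2. Local equilibrium.} We claim that,
uniformly over probability densities $f$ and over $t\ge t_0$,
\begin{equation}\label{loceq}
\Big\|T^tf-\sum_a\ip{T^tf}{\mathbf 1_{W_a}(m)}\,f_a\Big\|_{L^1}=o(1)\,.
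\end{equation}
It suffices to take $t=t_0$. Let $\mc H_0$ be the space given by Lemma
\ref{app}. Let $\mc H_1\subset\mc H_0$ be the real spectral subspace of
the eigenvalues of modulus larger than $\varrho=1-e^{-N(D+3D')/4}$. By
\eqref{etas} and Theorem \ref{t1}, $\dim\mc H_1\le n$.

On $\mc H_0/\mc H_1$, the operator $T$ induces a contraction of spectral
radius at most $\varrho$. By Schur's triangularization, its $t$-th power
has norm at most $Ct^M\varrho^{t-M}$. Every configuration has probability
at least $e^{-CN}$, so $\|f\|\le e^{CN}$. Use Lemma \ref{app}(a) during
the first half of $[0,t_0]$, and the last bound on powers during the
second half. We find that $T^{t_0}f$ is within $o(1)$ of $\mc H_1$ in
$L^2$, hence in $L^1$.

By \eqref{stay}, there are thus $g_a\in\mc H_1$ with
$\|g_a-f_a\|_{L^1}=o(1)$. The $f_a$ have disjoint supports, so
$\|\sum_ak_ag_a\|_{L^1}=[1+o(1)]\sum_a|k_a|$, and the $g_a$ form a basis
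of $\mc H_1$. Hence $T^{t_0}f$ is within $o(1)$ of a combination
$\sum_ak_af_a$. Integrating over $\{m\in W_a\}$ identifies $k_a$ up to
$o(1)$ and proves \eqref{loceq}.

\smallskip\noindent\emph{Step 3. Conclusion.} Let $t\ge t_0$. By
\eqref{loceq} and \eqref{stay}, and since $T$ contracts $L^1$, every
$T^tf$ is within $o(1)$ of a convex combination of the $T^tf_a$. Applying
\eqref{loceq} to $f_a$ and to the constant $1$, we get, uniformly in
$t\geq t_0$,
\[
\mathrm{tv}(t)=\max_a\frac12\sum_{a'}
\big|p_t(a,a')-\bar\nu(W_{a'})\big|+o(1)\,.
\]
The proofs of \eqref{stay} and \eqref{loceq} also apply to the reduced
chain, with $\mc H_0=L^2(\bar\nu)$. The same formula therefore holds for
$\overline{\mathrm{tv}}(t)$, with $\bar p_t$ in place of $p_t$. The
theorem follows from \eqref{pt}. \qed

\section{Proof of Corollary \ref{comp}}
\label{sec8}

Let $\mu_z$ denote the exponent of the systematic scan. By Theorem
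\ref{t1} and the min-max principle, $\Theta_N$ lies, up to $o(1)$, between
the smallest and the largest of the ratios $\mu_z/(b_z-1)$. Each $b_z$
converges to a limit larger than $1$.

(a) In both cases the matrices $\sC_i\sJ$ commute, so
$\mathsf M(\theta)=e^{\theta\oC\sJ}$. Thus \eqref{mono} is solved by the
positive root of $\mu=b_z(1-e^{-\mu})$. For this root,
\[
1+\frac\mu2<\frac\mu2+\frac\mu2\coth\frac\mu2=b_z
=\mu+\frac\mu{e^\mu-1}<1+\mu\,.
\]

(b) For $r\ge0$, consider the Hilbert--Schmidt operator on
$L^2(\bb R/\bb Z;\bb R^d)$ given by
\[
(\mc K_rg)(t)=\int_0^1e^{-r\{t-s\}}\,\sC(s)\,\sJ\,g(s)\,ds\,,
\]
where $\{\cdot\}$ is the fractional part. For even $k$, with
$s_{k+1}=s_1$,
\[
\tr\mc K_r^k=\int_{[0,1]^k}\tr\big[\sC(s_1)\sJ\cdots\sC(s_k)\sJ\big]\,
e^{-r\sum_j\{s_j-s_{j+1}\}}\,ds\,.
\]
The trace in the integrand is non-negative. By transposition, it is
unchanged when the order of the $s_j$ is reversed. This reversal changes
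the sum $\Sigma$ in the exponent into $k-\Sigma$. By the inequality of
arithmetic and geometric means,
\[
\tr\mc K_r^k\ge e^{-rk/2}\tr(\oC\sJ)^k\ge(b_ze^{-r/2})^k\,.
\]
The spectral radius of $\mc K_r$ is thus at least $1$ at $r=2\log b_z$. It
is continuous in $r$, the operators being compact, and it tends to $0$ as
$r\to\infty$. So it equals $1$ at some $r\ge2\log b_z$. By the
Krein--Rutman theorem, $\mc K_rg=g$ for some $g\ne0$. Then $e^{rt}g(t)$
solves \eqref{delay}, and $r=\mu_z$ by Lemma \ref{floq}. Finally,
$2\log b>b-1$ for $1<b<\beta_*$.

(c) The critical points are the minima $\pm(m_\beta,m_\beta)/2$ and the
saddle point $0$, where $\oC\sJ$ has eigenvalues $\pm\beta$. At the saddle
point,
\[
\mathsf M(\theta)=\begin{pmatrix}1&0\\ \theta\beta&1\end{pmatrix}
\begin{pmatrix}1&\theta\beta\\0&1\end{pmatrix}\,.
\]
This matrix has determinant $1$ and trace $2+\theta^2\beta^2$. Since
$e^\mu+e^{-\mu}=2+\theta^2e^\mu$, equation \eqref{mono} reads
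$e^\mu=\beta^2$. \qed

\section{Appendix}

The next lemma passes from test functions to the spectrum and the
semigroup. Let $T$ be a contraction of a finite-dimensional real Hilbert
space $(\mc H,\ip\cdot\cdot)$, with $\|Tf\|\le(1-c)\|f\|$ on a subspace of
codimension at most $M$. Let $(\cdot,\cdot)$ be a scalar product on
$\bb R^M$, and let $\sL$ be self-adjoint for it, with eigenvalues
$\eta_k\in[0,\varepsilon^2]$ and form $\mc E$.

\begin{lemma}\label{app}
Suppose that a linear map $U:\bb R^M\to\mc H$ satisfies
\eqref{H1}--\eqref{H3}, each $o(1)$ being at most $\varepsilon$ in
absolute value. If $\varepsilon$ is small enough, the following
assertions hold, with constants depending only on $c$ and $M$.
\begin{itemize}
\item[(a)] $T$ has an invariant subspace $\mc H_0$ of dimension $M$ with
$\mathrm{dist}(T^tf,\mc H_0)\le2(1-c/2)^t\|f\|$. In particular, the
eigenvalues of $T$ on $\mc H/\mc H_0$ have modulus at most $1-c/2$.
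\item[(b)] The eigenvalues of $T$ on $\mc H_0$ can be labelled so that
$|1-\lambda_k-\eta_k|\le C\varepsilon\eta_k$.
\item[(c)] For all $t\ge0$,
$|\ip{T^tUq}{Uq'}-((I-\sL)^tq,q')|\le C\varepsilon\sqrt{(q,q)(q',q')}$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\bb R^M$ with $E=U(\bb R^M)$, and write
$[u]=\sqrt{\mc E(u)}\le2\varepsilon\|u\|$. Let $B=I-T$, with blocks
$B_{ij}$ relative to $E\oplus E^\perp$. For $u\in E$ we have
$\|Bu\|\le\varepsilon[u]$. As $T^*$ is a contraction, also
$\|B^*u\|^2\le2\ip u{Bu}\le4[u]^2$. So $T$ is within $C\varepsilon$ of
$I\oplus T_{22}$. Comparing the $(M+1)$-th singular values, we get
$\|T_{22}\|\le1-c+C\varepsilon$, and hence $\|B_{22}^{-1}\|\le C$.

(a) Consider the linear maps $X:E\to E^\perp$ such that
$\|Xu\|\le K[u]$ for some $K$, normed by the best such $K$. The map
\[
X\mapsto B_{22}^{-1}\big\{X(B_{11}+B_{12}X)-B_{21}\big\}
\]
is a strict contraction of the unit ball. Its fixed point satisfies
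$\|Xu\|\le C\varepsilon[u]$, and $\mc H_0=\{u+Xu:u\in E\}$ is invariant.
Write $f=u+v$ with $u\in E$ and $v\in E^\perp$. When $T$ is applied to
$f$, the vector $v-Xu$ is multiplied by $T_{22}+XB_{12}$, whose norm is at
most $1-c/2$. This proves (a).

(b) On $\mc H_0$, the operator $B$ is conjugate to
$\mathsf B=B_{11}+B_{12}X$. We have $\|\mathsf Bu\|\le C\varepsilon[u]$
and
\begin{equation}\label{red}
\ip{u'}{\mathsf Bu}=\ip{u'}{Bu}+\ip{B^*u'}{Xu}
=\mc E(u,u')+O(\varepsilon)[u][u']\,.
\end{equation}
Let $\mathsf A$ represent $\mc E$ on $(E,\ip\cdot\cdot)$. By \eqref{H1}
and the min-max principle, its eigenvalues are
$\eta_k'=[1+O(\varepsilon)]\eta_k$. By \eqref{red}, $\mathsf B$ vanishes
on $\ker\mathsf A$ and takes values in the orthogonal complement. There it
equals $\mathsf A^{1/2}(I+\mathsf R)\mathsf A^{1/2}$, with
$\|\mathsf R\|\le C\varepsilon$. On this complement, for $0\le s\le1$,
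\[
\mathsf A^{1/2}(I+s\mathsf R)\mathsf A^{1/2}-\zeta
=\mathsf A^{1/2}(I-\zeta\mathsf A^{-1}+s\mathsf R)\mathsf A^{1/2}
\]
is invertible when $\zeta$ is outside the discs
$|\zeta-\eta_k'|\le C\varepsilon\eta_k'$. By continuity in $s$, each
connected cluster of discs contains as many eigenvalues of $\mathsf B$ as
of $\mathsf A$. A cluster has at most $M$ discs, and (b) follows.

(c) For $0\le s\le t$, let $u_s=(I-\mathsf B)^su$ and
$u_s'=(I-\sL)^{t-s}u'$. By \eqref{red},
$\|u_s\|^2-\|u_{s+1}\|^2\ge[u_s]^2$. With the spectral theorem for $\sL$,
this gives $\|u_s\|\le\|u\|$ and
\[
\sum_s[u_s]^2\le\|u\|^2\,,\quad\sum_s[u_s']^2\le C\|u'\|^2\,,\quad
\sum_s\|u'_{s+1}-u_s'\|\le C\|u'\|\,.
\]
Now
\[
(u_t,u')-(u,u_0')=\sum_{s<t}\big\{(u_{s+1}-u_s,u'_{s+1})
+\mc E(u_s,u'_{s+1})\big\}\,.
\]
The two scalar products on $E$ differ by a bilinear form of norm
$O(\varepsilon)$. After a summation by parts, replacing $(\cdot,\cdot)$ by
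$\ip\cdot\cdot$ in the sum thus costs $O(\varepsilon)\|u\|\|u'\|$. By
\eqref{red}, the new sum is bounded by
$C\varepsilon\sum_s[u_s][u'_{s+1}]\le C\varepsilon\|u\|\|u'\|$. Finally,
$T^t(u+Xu)=u_t+Xu_t$, so $\|T^tu-u_t\|\le C\varepsilon\|u\|$. This proves
(c).
\end{proof}

\end{document}
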